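\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\Lmb}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}_{\co}}
\newcommand{\lbeta}{\bar{\beta}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\title[The zeta function of a monomial curve, one equation at a time]{The motivic Igusa zeta function of a space monomial curve, one equation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
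In this article, we give a short proof of the theorem of Mourtada, Veys and Vos that determines the motivic Igusa zeta function of a space monomial curve with a plane semigroup, together with its poles. We introduce the binomial equations of the curve one at a time. Each of them changes the class of a jet scheme by the difference of two finite geometric series and accounts for one pole. The zeta function is thereby obtained in partial fractions. No pole cancels, because the Frobenius numbers of the successive semigroups attached to the curve are distinct.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{motivic Igusa zeta function} was defined by Denef and Loeser~\cite{DL2} as a geometric counterpart of Igusa's $p$-adic zeta function; for ideals, see~\cite{VZ}. It records the classes of the \emph{jet schemes} of a subscheme of affine space in the Grothendieck ring of varieties. It is a rational function, and a principalization of the ideal gives a list of candidate poles. Deciding which candidates are poles is usually difficult.

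Mourtada, Veys and Vos~\cite{MVV} solved this problem for the monomial curve $Y\subset\co^{g+1}$ parametrized by $t\mapsto(t^{\lbeta_0},\ldots,t^{\lbeta_g})$, where $\lbeta_0,\ldots,\lbeta_g$ are the minimal generators of the semigroup of a plane branch. Their main result has two parts. The first is a closed formula for $Z^{mot}_Y(T)$ \cite[Theorem 4.7]{MVV}. The second says that the poles are exactly
\[\Lmb^{\frac{\nu_1}{N_1}},\ \ldots,\ \Lmb^{\frac{\nu_g}{N_g}},\ \Lmb^g,\]
that they are simple, and that the corresponding statement holds for the \emph{topological zeta function} \cite[Theorem 5.3]{MVV}. Here $\Lmb$ is the class of the affine line, and the integers $N_i,\nu_i$ are recalled in Section~\ref{Curves}. This list of poles is the input for the proof of the \emph{monodromy conjecture} for $Y$ by Mart\'in-Morales, Veys and Vos~\cite{MaVV}.

The only earlier proof that we know of is the one in~\cite{MVV}, see also the thesis~\cite{V}. Building on Mourtada's work on plane branches~\cite{M}, it stratifies the jet schemes and finds equations for all strata by induction, using two estimates on the exponents in the equations of $Y$. The strata are arranged in a tree, whose branches are cut into intervals and summed in two directions. Neighboring poles share a term of the resulting formula, so that a further estimate is needed to exclude cancellation in the residues.

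We argue differently. The curve has equations $x_i^{n_i}=h_i$ for $i=1,\ldots,g$, where the $h_i$ are monomials. We start from the equations $x_i^{n_i}=0$ and restore the right-hand sides one by one. The $i$th step only affects the jets on which $h_i$ is non-zero. These are counted on a torus by a geometric series, in the single Lemma~\ref{LemTorus}. Each step contributes one partial fraction to $Z^{mot}_Y(T)$, see Theorem~\ref{ThmZeta}. For the topological zeta function, this gives
\[Z^{top}_Y(s)=\sum_{i=1}^{g}\Big(\frac1{a_i}-\frac1{a_{i-1}}\Big)\frac{\nu_i}{\nu_i+N_is}-\frac1{a_g}\cdot\frac{g}{g+s},\]
where $a_i$ is the Frobenius number of the semigroup generated by $\lbeta_0,\ldots,\lbeta_i$ after division by their greatest common divisor. Since $a_0<\cdots<a_g$, the poles can be read off, see Theorem~\ref{ThmPoles}. The formula of~\cite{MVV}, with the same explicit numerators, follows by regrouping terms, see Corollary~\ref{CorMVV}. We thus obtain both parts of the main result, in the global and in the local version. The further results of~\cite{MVV} on irreducible components and on non-flatness are neither used nor reproved.

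Some ingredients have a history. Jets of $Y$ are already sorted by the order of $x_0$ in~\cite{MVV}, and our sets $S_k$ are the counterparts of the strata used there. Fixing the orders of the coordinates and rescaling to units is familiar from computations with Newton polyhedra, as in~\cite{DH}. Turning binomials into coordinates on a torus is standard in toric resolution, as in~\cite{GT}.

Sections~\ref{Curves} and~\ref{Arcs} fix the notation for the curves and for their zeta functions. Section~\ref{Jets} computes the classes of the jet schemes. We sum these classes in Section~\ref{Zeta} and determine the poles in Section~\ref{Poles}. Throughout, $0\in\n$, and $\lfloor\cdot\rfloor$ and $\lceil\cdot\rceil$ denote rounding down and up.

\section{Monomial curves with plane semigroups}\label{Curves}

In this section, we recall the curves and their numerical data. Let $\lbeta_0<\cdots<\lbeta_g$, with $g\geq1$, be the minimal generators of the semigroup of a singular complex plane branch. Put $e_i:=\gcd(\lbeta_0,\ldots,\lbeta_i)$, so that $e_g=1$, and for $i=1,\ldots,g$ put
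\[n_i:=\frac{e_{i-1}}{e_i},\qquad p_i:=\frac{\lbeta_i}{e_i},\qquad d_i:=n_i\lbeta_i=e_in_ip_i=e_{i-1}p_i.\]
The integers $n_i$ and $p_i$ are coprime. We also write $n_0:=p_1$; then $n_0>n_1$. It is classical that $n_i\geq2$, that $d_i<\lbeta_{i+1}$ for $i<g$, and that $d_i=\sum_{l<i}b_{il}\lbeta_l$ for unique $b_{il}\in\n$ with $b_{il}<n_l$ for $l\geq 1$. Moreover, the \emph{space monomial curve} $Y\subset\co^{g+1}$ is defined by the binomials
\[f_i:=x_i^{n_i}-h_i,\qquad h_i:=x_0^{b_{i0}}\cdots x_{i-1}^{b_{i(i-1)}},\qquad i=1,\ldots,g.\]
For these facts, see~\cite[Chapter II]{Z} and Teissier's appendix to that book. If $x_l$ has weight $\lbeta_l$, then both terms of $f_i$ have weight $d_i$, and
\begin{equation}\label{Degrees}
d_1<d_2<\cdots<d_g.
\end{equation}

Our formulas involve the integers
\[a_j:=\frac1{e_j}\bigg(\sum_{l=1}^jd_l-\sum_{l=0}^j\lbeta_l\bigg),\qquad j=0,\ldots,g.\]
By the usual conductor formula, $a_j$ is the largest integer outside the semigroup generated by $\lbeta_0/e_j,\ldots,\lbeta_j/e_j$; we will not need this interpretation. From $a_1=(n_0-1)(n_1-1)-1$ and $a_j=n_ja_{j-1}+(n_j-1)p_j$, we get
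\begin{equation}\label{Frobenius}
-1=a_0<0<a_1<\cdots<a_g.
\end{equation}

The numerical data of~\cite{MVV} are $N_i:=\lcm(p_i,n_i,\ldots,n_g)$ and $\nu_i:=N_i\rho_i$, where
\[\rho_i:=\frac1{d_i}\bigg(\sum_{l=0}^i\lbeta_l-\sum_{l=1}^{i-1}d_l\bigg)+(i-1)+\sum_{l=i+1}^g\frac1{n_l},\qquad i=1,\ldots,g.\]
We add $N_{g+1}:=1$ and $\nu_{g+1}:=\rho_{g+1}:=g$. As $\lbeta_i/d_i=1/n_i$, the definition of $\rho_i$ can be written in the two forms
\begin{equation}\label{Slope}
\rho_i=j+\sum_{l=j+1}^g\frac1{n_l}-\frac{a_je_j}{d_i},\qquad j\in\{i-1,i\}.
\end{equation}
Hence $\rho_1=\sum_{l=0}^g1/n_l$ and $\rho_{i+1}-\rho_i=a_ie_i(1/d_i-1/d_{i+1})$, where $1/d_{g+1}:=0$. In particular,
\begin{equation}\label{Order}
0<\rho_1<\cdots<\rho_g<\rho_{g+1}=g.
\end{equation}

\section{Arcs, jets and zeta functions}\label{Arcs}

This section contains the definitions of the zeta functions. Let $\M$ be the Grothendieck ring of complex varieties with $\Lmb=[\co]$ inverted. If a set of arcs $S\subset\co[[t]]^n$ is the preimage of a constructible subset $S'$ of $(\co[t]/(t^r))^n=\co^{nr}$, its \emph{measure} is $\mu(S):=[S']\Lmb^{-nr}\in\M$, which does not depend on $r$. The measure is additive on disjoint unions and multiplicative on products. Two more rules are immediate from the definition:
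\begin{enumerate}
\item[(a)] multiplying one coordinate by $t^k$ multiplies the measure by $\Lmb^{-k}$;
\item[(b)] an automorphism of the torus $(\co^\times)^n$ preserves the measure of subsets of $(\co[[t]]^\times)^n$, since it induces an automorphism of each variety $((\co[t]/(t^r))^\times)^n$.
\end{enumerate}

For $m\in\n$, put
\[\mu_m:=\mu\big(\{x\in\co[[t]]^{g+1}\mid f_1(x)\equiv\cdots\equiv f_g(x)\equiv0 \bmod t^m\}\big).\]
Thus $\mu_0=1$ and $\mu_{m+1}=[Y_m]\Lmb^{-(g+1)(m+1)}$, where $Y_m$ is the $m$th jet scheme of $Y$. The \emph{motivic Igusa zeta function} of $Y$ is
\begin{equation}\label{DefZeta}
Z^{mot}_Y(T):=\sum_{m\geq0}(\mu_m-\mu_{m+1})T^m=\mu_0-(1-T)\sum_{m\geq1}\mu_mT^{m-1}.
\end{equation}
Its \emph{local} version is defined in the same way from the arcs with $x(0)=0$.

The virtual Poincar\'e polynomial is a ring homomorphism $\M\to\z[u,u^{-1}]$ that sends $\Lmb$ to $u^2$. So $\z[\Lmb,\Lmb^{-1}]\subset\M$ is a ring of Laurent polynomials. We will see that it contains every $\mu_m$. We may therefore calculate in its fraction field $\q(\Lmb)$, and speak of a pole at $T=\Lmb^\rho$, for $\rho\in\q$, in the ordinary sense after adjoining a root of $\Lmb$. As is customary, we do not list separately the multiples of $\Lmb^\rho$ by roots of unity. See also Remark~\ref{RemPoles}.

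The \emph{topological zeta function} $Z^{top}_Y(s)\in\q(s)$, which goes back to~\cite{DL1}, is a specialization of the motivic one~\cite{DL2,VZ}. When the coefficients of $Z^{mot}_Y(T)$ lie in $\z[\Lmb,\Lmb^{-1}]$, the specialization reads
\begin{equation}\label{DefTop}
Z^{top}_Y(s)=\lim_{\Lmb\to1}Z^{mot}_Y(\Lmb^{-s}),\qquad s\in\n,
\end{equation}
and likewise for the local versions.

\section{Classes of the jet schemes of a space monomial curve}\label{Jets}

In this section, we compute $\mu_m$. For $j=0,\ldots,g$, put
\[\kappa_j:=\frac{1-\Lmb^{-1}}{\Lmb^{a_j}-1},\qquad \sigma_j(m):=jm+\sum_{l=j+1}^g\Big\lceil\frac m{n_l}\Big\rceil,\]
and for $i=1,\ldots,g$, put
\[\varphi_i(m):=\sigma_i(m)-a_i\Big\lceil\frac m{n_ip_i}\Big\rceil,\qquad \psi_i(m):=\sigma_{i-1}(m)-a_{i-1}\Big\lceil\frac m{p_i}\Big\rceil.\]

\begin{prop}\label{PropJets}
For every $m\geq1$, the measure $\mu_m$ lies in $\z[\Lmb,\Lmb^{-1}]$, and
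\[\mu_m=\sum_{i=1}^g\Big(\kappa_i\Lmb^{-\varphi_i(m)}-\kappa_{i-1}\Lmb^{-\psi_i(m)}\Big)-\kappa_g\Lmb^{-gm}.\]
\end{prop}

Fix $m\geq1$. Congruences are taken modulo $t^m$ unless stated otherwise. For $j=0,\ldots,g$, consider
\[A_j:=\{x\in\co[[t]]^{g+1}\mid x_l^{n_l}\equiv h_l(x)\text{ for }1\leq l\leq j,\quad x_l^{n_l}\equiv0\text{ for }j<l\leq g\}.\]
Then $\mu(A_0)=\Lmb^{-\sigma_0(m)}$ and $\mu(A_g)=\mu_m$. The next lemma will let us pass from $A_{i-1}$ to $A_i$.

\begin{lem}\label{LemTorus}
For $1\leq i\leq g$ and $j\in\{i-1,i\}$, we have
\[\mu\big(A_j\cap\{h_i\not\equiv0\}\big)=(1-\Lmb^{-1})\sum_{0\leq k<me_j/d_i}\Lmb^{ka_j-\sigma_j(m)}.\]
\end{lem}

\begin{proof}
Let $x\in A_j$, and put $\lambda_l:=\ord_t(x_l)/\lbeta_l\in[0,\infty]$ and $\theta:=m/d_i$. We claim that
\begin{equation}\label{Dichotomy}
\text{either}\quad\lambda_0,\ldots,\lambda_j\geq\theta,\qquad\text{or}\quad\lambda_0=\cdots=\lambda_j<\theta.
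\end{equation}
Let $1\leq l\leq j$. The series $x_l^{n_l}$ has order $\lambda_ld_l$ and is congruent to $h_l(x)$, and $\theta d_l\leq m$ by~\eqref{Degrees}. If $\lambda_0,\ldots,\lambda_{l-1}\geq\theta$, then $h_l(x)$ has order at least $\theta d_l$, and so $\lambda_l\geq\theta$. If $\lambda_0=\cdots=\lambda_{l-1}<\theta$, then $h_l(x)$ has order $\lambda_0d_l<m$, and so $\lambda_l=\lambda_0$. The claim follows by induction on $l$.

The monomial $h_i$ has weight $d_i$, and its variables are among $x_0,\ldots,x_j$. Hence $h_i(x)\not\equiv0$ exactly in the second case of~\eqref{Dichotomy}. The integers $w_l:=\lbeta_l/e_j$ for $l=0,\ldots,j$ have greatest common divisor $1$, so in that case $k:=\lambda_0e_j$ is an integer. Therefore $A_j\cap\{h_i\not\equiv0\}$ is the disjoint union of the sets
\[S_k:=\{x\in A_j\mid\ord_t(x_l)=kw_l\text{ for }l=0,\ldots,j\},\qquad 0\leq k<\frac{me_j}{d_i}.\]

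To measure $S_k$, write $x_l=t^{kw_l}u_l$ with units $u_0,\ldots,u_j$. The first $j$ conditions defining $A_j$ become
\[y_l:=\frac{u_l^{n_l}}{h_l(u)}\equiv1\bmod t^{\,m-kd_l/e_j},\qquad l=1,\ldots,j,\]
where the exponents of $t$ are positive by~\eqref{Degrees}. Give $u_l$ the weight $w_l$, and choose a Laurent monomial $y_0$ in $u_0,\ldots,u_j$ of weight $1$. The matrix $B$ whose rows are the exponent vectors of $y_0,\ldots,y_j$ maps the column $(w_0,\ldots,w_j)$ to $(1,0,\ldots,0)$. Deleting its first row and column leaves a triangular matrix with diagonal $n_1,\ldots,n_j$. Cramer's rule thus gives $w_0\det B=n_1\cdots n_j=w_0$. So $\det B=1$, and $u\mapsto y$ is an automorphism of the torus.

In the coordinates $y$, the unit $y_0$ is free, and $y_1,\ldots,y_j$ satisfy one congruence each. For $l>j$, the only condition on $x_l$ is $\ord_t(x_l)\geq\lceil m/n_l\rceil$. Rules (a) and (b) now give
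\[\mu(S_k)=\prod_{l=0}^j\Lmb^{-kw_l}\cdot(1-\Lmb^{-1})\prod_{l=1}^j\Lmb^{kd_l/e_j-m}\cdot\prod_{l=j+1}^g\Lmb^{-\lceil m/n_l\rceil}=(1-\Lmb^{-1})\Lmb^{ka_j-\sigma_j(m)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropJets}]
The sets $A_i$ and $A_{i-1}$ coincide where $h_i\equiv0$. So $\mu(A_i)-\mu(A_{i-1})$ is the difference of the two measures in Lemma~\ref{LemTorus}, and in particular a Laurent polynomial in $\Lmb$. The two geometric series have $\lceil m/(n_ip_i)\rceil$ and $\lceil m/p_i\rceil$ terms, respectively. Summing them gives
\[\mu(A_i)-\mu(A_{i-1})=\kappa_i\big(\Lmb^{-\varphi_i(m)}-\Lmb^{-\sigma_i(m)}\big)-\kappa_{i-1}\big(\Lmb^{-\psi_i(m)}-\Lmb^{-\sigma_{i-1}(m)}\big).\]
Since $\kappa_0=-1$, we have $\mu(A_0)=-\kappa_0\Lmb^{-\sigma_0(m)}$. Add to this the above identities for $i=1,\ldots,g$. The terms $\kappa_j\Lmb^{-\sigma_j(m)}$ cancel in pairs, except for $-\kappa_g\Lmb^{-\sigma_g(m)}=-\kappa_g\Lmb^{-gm}$.
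\end{proof}

\section{The motivic zeta function of a space monomial curve}\label{Zeta}

We now sum over $m$. The integer $N_i$ is divisible by $n_ip_i$ and by $n_{i+1},\ldots,n_g$, hence by every denominator in $\varphi_i$ and $\psi_i$. The cases $j=i$ and $j=i-1$ of~\eqref{Slope} therefore say that
\begin{equation}\label{Period}
\varphi_i(m+N_i)=\varphi_i(m)+\nu_i,\qquad\psi_i(m+N_i)=\psi_i(m)+\nu_i.
\end{equation}
In particular, the positive number $\nu_i$ is an integer. We abbreviate
\[D_i:=1-\Lmb^{-\nu_i}T^{N_i},\qquad i=1,\ldots,g+1,\]
so that $D_{g+1}=1-\Lmb^{-g}T$.

\begin{theo}\label{ThmZeta}
The motivic Igusa zeta function of $Y\subset\co^{g+1}$ is
\[Z^{mot}_Y(T)=1-(1-T)\sum_{i=1}^{g+1}\frac{Q_i(T)}{D_i},\]
where $Q_{g+1}:=-\kappa_g\Lmb^{-g}$ and
\[Q_i(T):=\sum_{m=1}^{N_i}\Big(\kappa_i\Lmb^{-\varphi_i(m)}-\kappa_{i-1}\Lmb^{-\psi_i(m)}\Big)T^{m-1},\qquad i=1,\ldots,g.\]
For the local version, replace the initial $1$ by $\Lmb^{-(g+1)}$ and subtract $(\Lmb-1)\Lmb^{-(g+1)}$ from $Q_{g+1}$.
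\end{theo}

\begin{proof}
Insert Proposition~\ref{PropJets} in~\eqref{DefZeta} and use~\eqref{Period}. In the local version, $\mu_0$ becomes $\Lmb^{-(g+1)}$, and for $m\geq1$ we discard the arcs in $A_g$ with $x(0)\neq0$. By~\eqref{Dichotomy} for $i=j=g$, these form the set $S_0$, which has measure $(1-\Lmb^{-1})\Lmb^{-gm}$.
\end{proof}

Grouping the same terms by the factors $\kappa_i$ gives the formula in its original shape. This step is not needed for the poles.

\begin{cor}[{\cite[Theorem 4.7]{MVV}}]\label{CorMVV}
We have
\begin{align*}
Z^{mot}_Y(T)=1-(1-T)\Bigg(&\frac{(\Lmb-1)\Lmb^{-(g+1)}}{D_{g+1}}+\frac{\Lmb^{-(g+1)}}{D_1}\sum_{r=0}^{N_1-1}\Lmb^{-\sum_{l=0}^g\lfloor r/n_l\rfloor}T^r\\
&+\sum_{i=1}^{g-1}\frac{(\Lmb-1)Z_i(T)}{D_iD_{i+1}}+\frac{(\Lmb-1)\Lmb^{-(\nu_g+g+1)}T^{N_g}}{D_gD_{g+1}}\Bigg),
\end{align*}
with
\[Z_i(T):=\sum_{r=0}^{\frac{N_i}{n_ip_i}-1}\ \sum_{r'=1}^{\frac{N_{i+1}}{p_{i+1}}}\ \sum_m\Lmb^{ka_i-\sigma_i(m)-1}T^{m-1}.\]
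Here $k:=r+r'$, and $m$ runs over the integers with $(r'-1)\delta_i<m-kn_ip_i\leq r'\delta_i$, where $\delta_i:=p_{i+1}-n_ip_i=(d_{i+1}-d_i)/e_i$.
\end{cor}

These are the polynomials $Z_i(T)$ of~\cite{MVV}, term by term. In the notation used there, $m-1$ runs over $I^{(r')}_{i,kn_2\cdots n_i}$, and $\sigma_i(m)-ka_i=c_{i,kn_2\cdots n_i}(m-1)$.

\begin{proof}
In Proposition~\ref{PropJets}, collect the two terms containing $\kappa_i$ for each $i\geq1$, and expand them as a geometric series. This gives
\[\mu_m=\Lmb^{-\psi_1(m)}+(1-\Lmb^{-1})\sum_{i=1}^g\ \sum_{k:\,(k,m)\in C_i}\Lmb^{ka_i-\sigma_i(m)},\]
where $C_i\subset\n^2$ is defined by $kn_ip_i<m\leq kp_{i+1}$ for $i<g$, and by $kN_g<m$ for $i=g$. Multiply by $T^{m-1}$ and sum over $m\geq1$.

Since $\psi_1(r+1)=g+1+\sum_{l=0}^g\lfloor r/n_l\rfloor$, the term $\Lmb^{-\psi_1(m)}$ yields the second summand in the bracket, by~\eqref{Period}. Since $\sigma_g(m)-ka_g=k\nu_g+g(m-kN_g)$, the cone $C_g$ yields $(\Lmb-1)\Lmb^{-(g+1)}/(D_gD_{g+1})$, which is the first summand plus the last.

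For $i<g$, the cone $C_i$ consists of the lattice points $\alpha v+\alpha'v'$ with $\alpha\geq0$ and $\alpha'>0$, where
\[v:=\Big(\frac{N_i}{n_ip_i},N_i\Big),\qquad v':=\Big(\frac{N_{i+1}}{p_{i+1}},N_{i+1}\Big).\]
Translation by $v$ or $v'$ increases $\sigma_i(m)-ka_i$ by $\varphi_i(N_i)=\nu_i$ or $\psi_{i+1}(N_{i+1})=\nu_{i+1}$, respectively. So the sum over $C_i$ is $1/(D_iD_{i+1})$ times the sum over its points with $\alpha<1$ and $\alpha'\leq1$. These are exactly the points listed in $Z_i(T)$, via
\[r'=\Big\lceil\frac{m-kn_ip_i}{\delta_i}\Big\rceil=\Big\lceil\frac{\alpha'N_{i+1}}{p_{i+1}}\Big\rceil,\qquad r=k-r'=\Big\lfloor\frac{\alpha N_i}{n_ip_i}\Big\rfloor.\qedhere\]
\end{proof}

\section{Poles of the motivic and topological zeta functions}\label{Poles}

In Theorem~\ref{ThmZeta}, each candidate pole occurs in one term only. It remains to evaluate the numerators at $\Lmb=T=1$. Put
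\[c_i:=\frac1{a_i}-\frac1{a_{i-1}}\quad\text{for }i=1,\ldots,g,\qquad c_{g+1}:=-\frac1{a_g}.\]
By~\eqref{Frobenius}, these numbers are non-zero and their sum is $1$.

\begin{theo}\label{ThmPoles}
The global and the local topological zeta function of $Y\subset\co^{g+1}$ are both equal to
\[Z^{top}_Y(s)=\sum_{i=1}^{g+1}\frac{c_i\rho_i}{\rho_i+s}.\]
Their poles are exactly $-\frac{\nu_1}{N_1},\ldots,-\frac{\nu_g}{N_g}$ and $-g$. The poles of the global and of the local motivic zeta function are exactly $\Lmb^{\frac{\nu_1}{N_1}},\ldots,\Lmb^{\frac{\nu_g}{N_g}}$ and $\Lmb^g$. In each case, these $g+1$ poles are distinct and of order $1$.
\end{theo}

\begin{proof}
The rational function $\kappa_j$ is regular at $\Lmb=1$, with value $1/a_j$. Hence, in both versions of Theorem~\ref{ThmZeta}, $Q_i$ is regular at $\Lmb=T=1$, with value $N_ic_i\neq0$. For $T=\Lmb^{-s}$ and $\Lmb\to1$, the quotient $(1-T)/D_i$ tends to $s/(\nu_i+N_is)$. So~\eqref{DefTop} gives
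\[Z^{top}_Y(s)=1-\sum_{i=1}^{g+1}\frac{c_is}{\rho_i+s}=\sum_{i=1}^{g+1}\frac{c_i\rho_i}{\rho_i+s}.\]
The $\rho_i$ are positive and distinct by~\eqref{Order}, which settles the topological case.

For the same reason, $D_i$ is the only denominator in Theorem~\ref{ThmZeta} that vanishes at $T=\Lmb^{\rho_i}$, and this zero is simple. The numerator $(1-\Lmb^{\rho_i})Q_i(\Lmb^{\rho_i})$ is non-zero, because $Q_i(\Lmb^{\rho_i})$ tends to $N_ic_i$ for $\Lmb\to1$.
\end{proof}

\begin{rem}\label{RemPoles}
Nothing is lost by working over $\q(\Lmb)$ instead of over $\M$, where poles can be defined as in~\cite{RV}. The polynomial $D_1\cdots D_{g+1}Z^{mot}_Y(T)$ has its coefficients in $\z[\Lmb,\Lmb^{-1}]\subset\M$, so over $\M$ there are no other poles and none of higher order. Conversely, if one of the listed poles cancelled over $\M$, it would also cancel after applying the virtual Poincar\'e polynomial, and the proof above excludes this.
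\end{rem}

\begin{ex}
For the generators $(4,6,13)$, we have $(a_0,a_1,a_2)=(-1,1,15)$, $(N_1,\nu_1)=(6,8)$ and $(N_2,\nu_2)=(26,37)$. Theorem~\ref{ThmPoles} gives
\[Z^{top}_Y(s)=2\cdot\frac{8}{8+6s}-\frac{14}{15}\cdot\frac{37}{37+26s}-\frac1{15}\cdot\frac2{2+s}=\frac{4(47s^2+169s+148)}{(2+s)(8+6s)(37+26s)},\]
in agreement with~\cite[Example 5.1]{MVV}.
\end{ex}

\begin{rem}
The bounds $b_{il}<n_l$ were never used, and the inequalities $d_i<\lbeta_{i+1}$ entered only through~\eqref{Degrees}. All results therefore hold when they are replaced by this weaker condition. For instance, the semigroup generated by $(4,6,7)$ is not plane, but it has $d_1=12<d_2=14$. The topological zeta function of the corresponding ideal $(x_1^2-x_0^3,\,x_2^2-x_0^2x_1)$ thus has exactly the poles $-\frac43$, $-\frac{19}{14}$ and $-2$.
\end{rem}

\begin{thebibliography}{MaVV}

\bibitem[DH]{DH} J. Denef and K. Hoornaert, \emph{Newton polyhedra and Igusa's local zeta function}, J. Number Theory \textbf{89} (2001), 31--64.

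\bibitem[DL1]{DL1} J. Denef and F. Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem[DL2]{DL2} J. Denef and F. Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem[GT]{GT} R. Goldin and B. Teissier, \emph{Resolving singularities of plane analytic branches with one toric morphism}, in: Resolution of singularities, Progr. Math. \textbf{181}, Birkh\"auser, 2000, 315--340.

\bibitem[MaVV]{MaVV} J. Mart\'in-Morales, W. Veys and L. Vos, \emph{The monodromy conjecture for a space monomial curve with a plane semigroup}, Publ. Mat. \textbf{65} (2021), 529--597.

\bibitem[M]{M} H. Mourtada, \emph{Jet schemes of complex plane branches and equisingularity}, Ann. Inst. Fourier \textbf{61} (2011), 2313--2336.

\bibitem[MVV]{MVV} H. Mourtada, W. Veys and L. Vos, \emph{The motivic Igusa zeta function of a space monomial curve with a plane semigroup}, arXiv:1903.02354.

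\bibitem[RV]{RV} B. Rodrigues and W. Veys, \emph{Poles of zeta functions on normal surfaces}, Proc. London Math. Soc. \textbf{87} (2003), 164--196.

\bibitem[VZ]{VZ} W. Veys and W. A. Z\'u\~niga-Galindo, \emph{Zeta functions for analytic mappings, log-principalization of ideals, and Newton polyhedra}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2205--2227.

\bibitem[V]{V} L. Vos, \emph{The monodromy conjecture for a space monomial curve with a plane semigroup}, PhD thesis, KU Leuven, 2021.

\bibitem[Z]{Z} O. Zariski, \emph{The moduli problem for plane branches}, with an appendix by B. Teissier, University Lecture Series \textbf{39}, Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
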